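# Embeddings of $C_0(K)$ into $C_0(L,X)$: a structure theorem and the Corson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $C_0(K)$ embeds isomorphically into $C_0(L,X)$, where $X$ contains no copy of $c_0$. Candido proved that $K$ is finite or $|K|\le |L|$. We prove that $K$ is covered by countably many continuous finite-valued maps defined on Borel subsets of $L$. Candido's inequality therefore also holds for weight, spread, hereditary density and hereditary Lindelöf number, in all finite powers. The case of spread answers a question of Rondoš. For compact spaces, Eberlein, Talagrand and Gul'ko compactness pass from $L$ to $K$. Corson compactness always passes if and only if all Radon measures on Corson compacta have separable support. In particular, under CH there are a Corson compactum $L$ and a non-Corson compactum $K$ with $C(K)$ isomorphic to $C(L)$. A problem of Argyros, Mercourakis and Negrepontis is thus independent of ZFC.

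## 1. Introduction

Topological spaces are Hausdorff and Banach spaces are real. We write $\hookrightarrow$ for an isomorphic embedding. The weight $w$, network weight $nw$, spread $s$, hereditary density $hd$ and hereditary Lindelöf number $hL$ are taken to be at least $\omega$.

### Previous results

Let $K,L$ be locally compact, let $X$ contain no copy of $c_0$, and suppose $C_0(K)\hookrightarrow C_0(L,X)$. Candido [3] asked which properties pass from $L$ to $K$. The best results known to me are as follows. After the first item, $K$ and $L$ are compact.

* Either $K$ is finite or $|K|\le|L|$. The 2013 version of [3] assumes that $X$ is separable or that $X^*$ has the Radon–Nikodým property. The published version removes this assumption. Scatteredness also passes to $K$ [3].
* Rondoš and Somaglia [16] bounded the Cantor–Bendixson height of $K$. Rondoš [15] bounded the cellularity of $K$ and relative cellularities of its derived sets.
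* Rondoš [15] proved $s(K)\le s(L)$ when $X$ has nontrivial cotype, and asked whether the absence of $c_0$ suffices.
* Candido [4] recently showed that $C(K)\hookrightarrow c_0(\Gamma,X)$ forces $C(K)$ to be isomorphic to some $c_0(\Lambda)$.
* For $X=\mathbb R$, Plebanek obtained maps between the underlying spaces under extra hypotheses. For a positive embedding, $K$ is an upper semicontinuous finite-valued image of $L$ [13]. For a surjective isomorphism, $K$ has a $\pi$-base of sets whose closures are continuous images of closed subsets of $L$ [14].

A compact space is *Corson* if it embeds in $\Sigma(\mathbb R^\Gamma)$, the set of countably supported points of some $\mathbb R^\Gamma$. It has *property (M)* if every Radon measure on it has separable support. A long-standing problem asks whether $K$ must be Corson when $L$ is Corson and $C(K)$ is isomorphic to $C(L)$; see [1, 3.9], [14, Problem 1.1] and [15]. The answer is positive under MA+¬CH [1] and for homogeneous $K$ [14].

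### New results

Let $[K]^k$ be the space of $k$-element subsets of $K$ with the Vietoris topology. A basic open set consists of the sets having one point in each of $k$ given disjoint open sets.

**Theorem A.** *Let $K,L$ be locally compact, let $X$ contain no copy of $c_0$, and suppose $C_0(K)\hookrightarrow C_0(L,X)$. There are Borel sets $Y_n\subseteq L$, integers $k_n\ge1$ and continuous maps $\Phi_n:Y_n\to[K]^{k_n}$, $n\in\mathbb N$, such that*
$$K=\bigcup_n\ \bigcup_{y\in Y_n}\Phi_n(y).$$

**Corollary B.** *Under the same hypotheses, either $K$ is finite or $|K|\le|L|$, and*
$$\phi(K^m)\le\phi(L^m)\qquad\text{for all } m\ge1 \text{ and } \phi\in\{w,s,hd,hL\}.$$

This answers Rondoš's question. To my knowledge, Theorem A and the inequalities for $hd$ and $hL$ are new even when $X=\mathbb R$.

A compact space $L$ is *Eberlein* if it is homeomorphic to a weakly compact subset of a Banach space. It is *Talagrand* if $C_p(L)$ is $\mathcal K$-analytic, and *Gul'ko* if $C_p(L)$ is Lindelöf $\Sigma$. Here $C_p(L)$ is $C(L)$ with the pointwise topology. The next theorem is classical for $X=\mathbb R$.

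**Theorem C.** *Let $K,L$ be compact, let $X$ contain no copy of $c_0$, and suppose $C(K)\hookrightarrow C(L,X)$. If $L$ is Eberlein, Talagrand, Gul'ko, or Corson with property (M), then $K$ belongs to the same class.*

**Theorem D.** *The following statements are equivalent.*

1. *Every Corson compactum has property (M).*
2. *If $K$ is compact, $L$ is Corson, $X$ contains no copy of $c_0$ and $C(K)\hookrightarrow C(L,X)$, then $K$ is Corson.*
3. *If $K$ is compact, $L$ is Corson and $C(K)$ is isomorphic to $C(L)$, then $K$ is Corson.*

Statement 1 holds under MA+¬CH and fails under CH (see [1, 11]). Hence statements 2 and 3 are independent of ZFC.

## 2. Atoms and control measures

Fix an isomorphic embedding $T:C_0(K)\to C_0(L,X)$ with $\|T\|\le1$, where $K\neq\emptyset$. Identify $C_0(K)^*$ with the space $M(K)$ of Radon measures, and let $\alpha K=K\cup\{\infty\}$ be the one-point compactification. For $y\in L$ put
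$$T_yf=(Tf)(y),\qquad W_y=T_y^*(B_{X^*}),\qquad a_y(x)=\sup_{\nu\in W_y}|\nu(\{x\})|.$$
For finite $S\subseteq K$ write $a_y(S)=\sum_{x\in S}a_y(x)$.

The first lemma is due to Plebanek [14] in the scalar case and to Candido [3] in the vector case. It holds for every $X$, and we include a short proof.

**Lemma 2.1.** *For every $x\in K$ there is $y\in L$ with $a_y(x)>0$.*

*Proof.* Let $\Omega=\alpha L\times(B_{X^*},w^*)$. For $p=(y,\varphi)\in\Omega$ put $\nu_p=T_y^*\varphi$, where $T_\infty=0$. The map $p\mapsto\nu_p$ is weak\* continuous, and $f\mapsto(p\mapsto\nu_p(f))$ embeds $C_0(K)$ in $C(\Omega)$. By Hahn–Banach there is $\rho\in M(\Omega)$ with $f(x)=\int\nu_p(f)\,d\rho(p)$ for all $f$.

Suppose $\nu_p(\{x\})=0$ for all $p$. As $V$ decreases through the compact neighbourhoods of $x$, the lower semicontinuous functions $p\mapsto|\nu_p|(K\setminus V)$ increase to $p\mapsto\|\nu_p\|$. For a Radon measure, monotone convergence holds for increasing nets of nonnegative lower semicontinuous functions. Hence $\int|\nu_p|(V)\,d|\rho|(p)<1$ for some $V$. A continuous $f$ with $0\le f\le 1_V$ and $f(x)=1$ gives a contradiction. ∎

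From now until the end of Section 5, $X$ contains no copy of $c_0$. By Pełczyński's theorem [5, Chapter VI], **every $T_y$ is weakly compact**; note that $C_0(K)$ is complemented in $C(\alpha K)$. This is our only use of the hypothesis on $X$.

Thus $W_y$ is weakly compact. By the Bartle–Dunford–Schwartz theorem [6, IV.9], there is a positive $\lambda\in M(K)$, depending on $y$, with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that, for Borel sets $A$,
$$\lambda(A)<\delta\ \Longrightarrow\ |\nu|(A)\le\varepsilon\ \text{ for all }\nu\in W_y.\tag{1}$$
In particular, $\{x:a_y(x)>\varepsilon\}$ is finite for every $\varepsilon>0$.

Call a positive $\mu\in M(K)$ an *$\varepsilon$-control at $y$* if
$$\|T_yf\|\le\varepsilon\|f\|+\mu(|f|)\qquad\text{for all } f\in C_0(K).\tag{2}$$
This is equivalent to
$$|\nu|(A)\le\varepsilon+\mu(A)\qquad\text{for all }\nu\in W_y\text{ and all Borel }A.\tag{3}$$
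Indeed, (3) says that $(|\nu|-\mu)^+(K)\le\varepsilon$, which gives (2). For the converse, approximate $1_A\,d\nu/d|\nu|$ in $L_1(|\nu|+\mu)$ by functions from the unit ball of $C_0(K)$.

Define
$$\theta_\varepsilon(y)=\inf\{\|\mu\|:\mu\text{ is an $\varepsilon$-control at }y\}.$$
Plebanek [14] studies scalar atoms on sets where $\|T^*\delta_y\|$ is nearly constant. We adopt that idea, with $\theta_\varepsilon$ in place of the norm.

**Lemma 2.2.** *The function $\theta_\varepsilon$ is finite and lower semicontinuous, and the infimum defining it is attained. If $\mu$ is an $\varepsilon$-control at $y$ and $S\subseteq K$ is finite, then*
$$\mu(S)\ge a_y(S)-|S|\varepsilon,\qquad \mu(K\setminus S)\ge\theta_\varepsilon(y)-a_y(S).\tag{4}$$

*Proof.* By (1) and $\|T\|\le1$, the measure $\lambda/\delta$ satisfies (3), so $\theta_\varepsilon(y)<\infty$. By (2), the set of pairs $(y,\mu)$ such that $\mu$ is an $\varepsilon$-control at $y$ is closed in $L\times(M(K),w^*)$. Weak\* compactness of balls now gives attainment and lower semicontinuity.

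The first inequality in (4) follows from (3) applied to singletons. For the second, observe that $\mu|_{K\setminus S}+\sum_{x\in S}a_y(x)\delta_x$ also satisfies (3), so its norm is at least $\theta_\varepsilon(y)$. ∎

For integers $j\ge0$ consider the Borel sets
$$P(\varepsilon,j)=\{y\in L:j\varepsilon\le\theta_\varepsilon(y)<(j+1)\varepsilon\}.$$
The key point is that, within such a set, little atomic mass is lost in a limit.

**Lemma 2.3.** *Let $y_i\to y$ be a convergent net in $P(\varepsilon,j)$. Let $S_i=\{x_i^1,\dots,x_i^k\}\subseteq K$, with repetitions allowed, and suppose $x_i^r\to x^r\in\alpha K$ for each $r$. Put $S=\{x^1,\dots,x^k\}\cap K$. Then*
$$a_y(S)\ge\limsup_i a_{y_i}(S_i)-(k+1)\varepsilon.$$

*Proof.* Let $b$ be the limit superior. Choose $\varepsilon$-controls $\mu_i$ at $y_i$ with $\|\mu_i\|=\theta_\varepsilon(y_i)$. Passing to a subnet, assume that $a_{y_i}(S_i)\to b$ and that $\mu_i\to\mu$ weak\*. Then $\mu$ is an $\varepsilon$-control at $y$.

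Let $g:K\to[0,1]$ be continuous, with compact support disjoint from $S$. Eventually $g$ vanishes on $S_i$, and then the first inequality in (4) gives
$$\mu_i(g)\le\|\mu_i\|-\mu_i(S_i)\le(j+1)\varepsilon-a_{y_i}(S_i)+k\varepsilon .$$
Taking the limit and then the supremum over $g$, we get $\mu(K\setminus S)\le(j+1+k)\varepsilon-b$. The second inequality in (4) gives $\mu(K\setminus S)\ge j\varepsilon-a_y(S)$. Comparing the two bounds proves the lemma. ∎

## 3. Proof of Theorem A

Let $b_1(y)\ge b_2(y)\ge\cdots$ list the nonzero values of $a_y$ with multiplicity, followed by zeros if there are only finitely many. Put
$$\sigma_k(y)=b_1(y)+\dots+b_k(y)=\max\{a_y(S):|S|\le k\}.$$

**Measurability.** Apply Lemma 2.3 to sets $S_i$ attaining $\sigma_k(y_i)$, passing to subnets so that their points converge in $\alpha K$. It shows that the restriction of $\sigma_k$ to $P(\varepsilon,j)$ differs from its upper semicontinuous envelope by at most $(k+1)\varepsilon$. For each $\varepsilon$, the sets $P(\varepsilon,j)$ form a countable Borel partition of $L$. Hence $\sigma_k$ is a uniform limit of Borel functions. So all $\sigma_k$ and $b_k$ are Borel.

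**The maps.** For $k\ge1$, rational $\varepsilon>0$ and integers $j,l\ge0$, let $Y=Y(k,\varepsilon,j,l)$ be the Borel set of those $y\in P(\varepsilon,j)$ for which
$$l\varepsilon\le\sigma_k(y)<(l+1)\varepsilon,\qquad b_k(y)-b_{k+1}(y)>(k+2)\varepsilon.$$
There are countably many such sets. For $y\in Y$ put
$$\Phi(y)=\{x\in K:a_y(x)\ge b_k(y)\}\in[K]^k.$$
If $|S|\le k$ and $S\ne\Phi(y)$, then $S$ omits $m\ge1$ points of $\Phi(y)$ and has at most $m$ points outside $\Phi(y)$. Therefore
$$a_y(S)\le\sigma_k(y)-\bigl(b_k(y)-b_{k+1}(y)\bigr)<\sigma_k(y)-(k+2)\varepsilon.\tag{5}$$

**Continuity.** Let $y_i\to y$ in $Y$ and write $\Phi(y_i)=\{x_i^1,\dots,x_i^k\}$. Every subnet has a further subnet along which each $x_i^r$ converges to some $x^r\in\alpha K$. With $S=\{x^1,\dots,x^k\}\cap K$, Lemma 2.3 gives
$$a_y(S)\ge l\varepsilon-(k+1)\varepsilon>\sigma_k(y)-(k+2)\varepsilon.$$
By (5), $S=\Phi(y)$. Thus $x^1,\dots,x^k$ are the $k$ distinct points of $\Phi(y)$, and $\Phi(y_i)\to\Phi(y)$ along this further subnet. Hence $\Phi$ is continuous on $Y$.

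**Covering.** Given $x\in K$, Lemma 2.1 provides $y$ with $a_y(x)>0$. Let $k=|\{z:a_y(z)\ge a_y(x)\}|$. Then $b_k(y)=a_y(x)>b_{k+1}(y)$. For small rational $\varepsilon$ and suitable $j,l$, we have $y\in Y(k,\varepsilon,j,l)$ and $x\in\Phi(y)$. ∎

## 4. Proof of Corollary B

**Lemma 4.1.** *If $\pi:G\to Y$ is a covering map with finitely many sheets, then $\phi(G)\le\phi(Y)$ for $\phi\in\{nw,s,hd,hL\}$.*

*Proof.* The space $Y$ is covered by at most $nw(Y)$ evenly covered open sets. So $G$ is a union of at most $nw(Y)$ copies of subspaces of $Y$. This proves the case of $nw$.

For $\phi=s,hd,hL$, let $R$ be the relation $\ne$, $<$, $>$, respectively. Recall that for an infinite cardinal $\kappa$, we have $\phi(G)>\kappa$ if and only if there are distinct points $p_\alpha\in G$, $\alpha<\kappa^+$, with
$$p_\alpha\notin C_\alpha:=\overline{\{p_\beta:\beta\,R\,\alpha\}}.$$
Suppose such points exist. After thinning out and reindexing, we may assume that the points $y_\alpha=\pi(p_\alpha)$ are distinct.

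Put $n(\alpha)=|\pi^{-1}(y_\alpha)\cap C_\alpha|$. Choose an evenly covered neighbourhood $V_\alpha$ of $y_\alpha$ so small that the sheets through the points of $\pi^{-1}(y_\alpha)\setminus C_\alpha$ miss $C_\alpha$. Then
$$|\pi^{-1}(y)\cap C_\alpha|\le n(\alpha)\qquad\text{for } y\in V_\alpha.$$

If $\beta\,R\,\alpha$, then $C_\beta\cup\{p_\beta\}\subseteq C_\alpha\cup\{p_\alpha\}$ for each of the three relations. Since $y_\beta\ne y_\alpha$ and $p_\beta\notin C_\beta$, it follows that $|\pi^{-1}(y_\beta)\cap C_\alpha|\ge n(\beta)+1$. So $\beta\,R\,\alpha$ and $n(\beta)=n(\alpha)$ imply $y_\beta\notin V_\alpha$. A set of $\kappa^+$ indices on which $n$ is constant now shows that $\phi(Y)>\kappa$. ∎

*Proof of Corollary B.* Theorem A gives $|K|\le|L|+\omega$. If $L$ is finite, then $T$ is weakly compact, so $C_0(K)$ is reflexive and $K$ is finite. This proves the first assertion.

Let $G_n=\{(y,x)\in Y_n\times K:x\in\Phi_n(y)\}$. The projection $G_n\to Y_n$ is a $k_n$-sheeted covering. To see this, surround the points of $\Phi_n(y)$ by disjoint open sets. For $y'$ near $y$, each of these sets contains exactly one point of $\Phi_n(y')$, and that point depends continuously on $y'$.

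Therefore each product $G_{n_1}\times\dots\times G_{n_m}$ is a finite-sheeted covering of a subspace of $L^m$. The space $K^m$ is a countable union of continuous images of these products. The functions $nw,s,hd,hL$ do not increase under subspaces, continuous images or countable unions. So Lemma 4.1 gives the inequalities for them. Finally, $w=nw$ for locally compact spaces. ∎

## 5. Proof of Theorem C

Now $K,L$ are compact. Let $\Omega=L\times(B_{X^*},w^*)$ and regard $C(L,X)$ isometrically as a subspace of $C(\Omega)$. Put
$$q(y,\varphi)=(y,T_y^*\varphi),\qquad W=q(\Omega)\subseteq L\times(B_{M(K)},w^*).$$
The map $q$ is continuous, so $W$ is compact. For $f\in C(K)$, the function $(y,\nu)\mapsto\nu(f)$ on $W$ has norm $\|Tf\|$. Thus $C(K)\hookrightarrow C(W)$.

We use the following known results.

* **(F1)** A compact space $W$ is Eberlein, Talagrand, Gul'ko, or Corson with (M) if and only if $C(W)$ is, respectively, a subspace of a weakly compactly generated (WCG) space, weakly $\mathcal K$-analytic, weakly countably determined, or weakly Lindelöf determined. These four properties pass to closed subspaces [1, 7, 18].
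* **(F2)** The dual ball of a subspace of a WCG space is Eberlein. Eberlein compacta have (M), and are stable under finite products and continuous images. If $L$ is Eberlein, a weakly compact subset of $C(L)$ separates its points [1, 7].
* **(F3)** If a $\mathcal K$-analytic (respectively, Lindelöf $\Sigma$) subspace of $C_p(W)$ separates the points of a compact space $W$, then $W$ is Talagrand (respectively, Gul'ko) [7, 18].
* **(F4)** A bounded subset $A$ of a Banach space $Z$ *$\eta$-interchanges limits* if $|\lim_j\lim_m z_m^*(z_j)-\lim_m\lim_j z_m^*(z_j)|\le\eta$ whenever $z_j\in A$, $z_m^*\in B_{Z^*}$ and the limits exist. In that case $\overline A^{w^*}\subseteq Z+2\eta B_{Z^{**}}$ [8]. If for every $\eta>0$ the ball $B_Z$ is a countable union of sets satisfying this inclusion, then $Z$ is a subspace of a WCG space [9].
* **(F5)** A compact space $W$ is Corson if and only if, for large regular $\chi$ and a club of countable elementary submodels $\mathcal M\prec H(\chi)$, the set $C(W)\cap\mathcal M$ separates the points of $\overline{W\cap\mathcal M}$ [2].
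* **(F6)** Every family of open subsets of a Corson compactum has a point-countable open refinement with the same union (Yakovlev; see [10]).

By (F1), Theorem C follows from the next proposition.

**Proposition 5.1.** *If $L$ is Eberlein, Talagrand, Gul'ko, Corson, or Corson with (M), then so is $W$.*

*Proof.* Let $Q_y$ be the closure of $T_y(B_{C(K)})$ in $X$. It is weakly compact.

**Eberlein.** Let $G\subseteq C(L)$ be weakly compact and separate points. Fix $\varepsilon>0$. Let $A_n$ consist of those $f\in B_{C(K)}$ for which there are $g_1,\dots,g_n\in G$ such that, for all $y,y'\in L$,
$$\max_r|g_r(y)-g_r(y')|<1/n\ \Longrightarrow\ \|Tf(y)-Tf(y')\|<\varepsilon.$$
For each $f$, the set $\{(y,y'):\|Tf(y)-Tf(y')\|\ge\varepsilon\}$ is compact and misses the diagonal. Hence $B_{C(K)}=\bigcup_nA_n$.

Put $c=\|T^{-1}\|$. We show that $A_n$ $2c\varepsilon$-interchanges limits. Take $f_j\in A_n$, with witnesses $g_1^j,\dots,g_n^j$, and $\nu_m\in B_{M(K)}$ such that both iterated limits of $\nu_m(f_j)$ exist. Passing to a subsequence, assume that $g_r^j\to g_r$ weakly for each $r$.

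Cover $L$ by finitely many sets $\{y:\max_r|g_r(y)-g_r(y_l)|<1/n\}$, and let $(h_l)$ be a subordinate partition of unity. Passing to a further subsequence, assume that $Tf_j(y_l)\to v_l$ weakly for each $l$. Set $u=\sum_lh_lv_l\in C(L,X)$.

If $h_l(y)>0$, then $\|Tf_j(y)-Tf_j(y_l)\|<\varepsilon$ for all large $j$. Thus $\limsup_j|Tf_j-u|\le\varepsilon$ pointwise on $\Omega$. By Fatou's lemma,
$$\limsup_j|\rho(Tf_j)-\rho(u)|\le\varepsilon\|\rho\|\qquad\text{for all }\rho\in M(\Omega).\tag{6}$$

Choose $\rho_m\in cB_{M(\Omega)}$ with $\rho_m\circ T=\nu_m$, and let $\rho$ be a weak\* cluster point of $(\rho_m)$. Applying (6) to each $\rho_m$ shows that $\lim_m\lim_j\nu_m(f_j)$ is within $c\varepsilon$ of $\rho(u)$. Since $\lim_m\nu_m(f_j)=\rho(Tf_j)$, applying (6) to $\rho$ shows the same for the other iterated limit. This proves the claim.

By (F4) and (F2), $B_{M(K)}$ is Eberlein. So is $W\subseteq L\times B_{M(K)}$.

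**Talagrand and Gul'ko.** Give $Q=\prod_{y\in L}Q_y$ the product of the weak topologies, so that $Q$ is compact. Let $E\subseteq C_p(L)^{\mathbb N}\times\mathbb N^{\mathbb N}\times Q$ consist of the triples $((g_r),\tau,u)$ such that, for all $k,y,y'$,
$$\max_{r\le\tau(k)}|g_r(y)-g_r(y')|<1\ \Longrightarrow\ \|u(y)-u(y')\|\le1/k.$$
The hypothesis is an open condition and the conclusion is a closed one, so $E$ is closed. Its projection to $Q$ consists of norm-continuous functions. By the compactness argument used above, the projection is all of $U=Q\cap C(L,X)$.

The classes of $\mathcal K$-analytic spaces and of Lindelöf $\Sigma$-spaces contain $\mathbb N^{\mathbb N}$ and all compact spaces. They are stable under countable products, countable unions, closed subspaces and continuous images. So $U$ belongs to either class whenever $C_p(L)$ does.

For $u\in U$ define $\hat u(y,T_y^*\varphi)=\varphi(u(y))$. This is well defined because $T_y^*\varphi$ determines $\varphi$ on $Q_y$. It is continuous on $W$ because $q$ is a quotient map. The map $u\mapsto\hat u$ is continuous from $U$ to $C_p(W)$. Since $T(B_{C(K)})\subseteq U$, the functions $\hat u$, together with the functions $(y,\nu)\mapsto g(y)$ for $g\in C(L)$, separate the points of $W$. Apply (F3).

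**Corson.** Let $\mathcal M\prec H(\chi)$ be countable, contain $K,L,X,T$, and satisfy the condition in (F5) for $L$. Suppose that $(y,\nu),(y',\nu')\in\overline{W\cap\mathcal M}$ are not separated by $C(W)\cap\mathcal M$. Then $y=y'\in\overline{L\cap\mathcal M}$, and $\nu,\nu'$ agree on $C(K)\cap\mathcal M$.

Elementarity and compactness give $\overline{W\cap\mathcal M}=q(\overline{\Omega\cap\mathcal M})$. Hence $(\nu-\nu')/2=T_y^*\psi$ for some $\psi$ in the weak\* closure of $B_{X^*}\cap\mathcal M$.

Suppose $\nu\ne\nu'$. Choose $f\in B_{C(K)}$ and a rational $\varepsilon>0$ with $\psi(Tf(y))>4\varepsilon$. Choose $y_0\in L\cap\mathcal M$ with $\|Tf(y)-Tf(y_0)\|<\varepsilon$.

The operator $T_{y_0}^*$ is weak\*-to-weak continuous, because $T_{y_0}$ is weakly compact. The set $B_{X^*}\cap\mathcal M$ is closed under rational convex combinations. By Mazur's theorem there is $\psi_0\in B_{X^*}\cap\mathcal M$ with $\|T_{y_0}^*(\psi-\psi_0)\|<\varepsilon$. Put
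$$\mathcal H=\{h\in B_{C(K)}:\psi_0(Th(y_0))>2\varepsilon\},\qquad V_h=\{z\in L:\|Th(z)-Th(y_0)\|<\varepsilon\}.$$
Then $f\in\mathcal H$ and $y\in V_f$.

The family $(V_h)_{h\in\mathcal H}$ belongs to $\mathcal M$. By (F6) it has a point-countable open refinement $\mathcal O\in\mathcal M$ with the same union. Choose $O\in\mathcal O$ containing $y$, and a point $z\in O\cap\mathcal M$. The countable set $\{O'\in\mathcal O:z\in O'\}$ belongs to $\mathcal M$, so it is contained in $\mathcal M$. Thus $O\in\mathcal M$.

By elementarity, $O\subseteq V_h$ for some $h\in\mathcal H\cap\mathcal M$. Then
$$\psi(Th(y))>\psi(Th(y_0))-\varepsilon>\psi_0(Th(y_0))-2\varepsilon>0,$$
which contradicts $\nu(h)=\nu'(h)$. So $W$ is Corson by (F5).

**Property (M).** Let $L$ be Corson with (M), and let $\rho$ be a positive Radon measure on $W$. Its image on $L$ has separable, hence metrizable, support $L_0$. The support of $\rho$ lies in $W_0=\{(y,\nu)\in W:y\in L_0\}$.

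Let $D$ be countable and dense in $L_0$. The closed linear span $X_0$ of $\bigcup_{y\in D}Q_y$ is WCG, and it contains the range of $T_y$ for every $y\in L_0$. So $W_0$ is a continuous image of $L_0\times B_{X_0^*}$. By (F2), $W_0$ is Eberlein and $\rho$ has separable support. ∎

## 6. Proof of Theorem D

Theorem C gives 1⇒2, and 2⇒3 is trivial. We assume that 1 fails and construct a counterexample to 3.

We shall add countably many isolated points to a Corson compactum $H$, in such a way that their Dirac measures are weak\* asymptotic to measures on $H$. This is the known criterion for the existence of an extension operator; see [12, Lemma 2.7].

**Step 1: a point-countable family of large sets.** There is a nonmetrizable compact $C\subseteq\Sigma(\mathbb R^\Gamma)$ that is the support of a Radon probability $\mu$. Uncountably many coordinates are not identically zero on $C$, and each of them is nonzero on a set of positive measure. Hence there are $\delta\in(0,1)$ and distinct $\gamma_\xi\in\Gamma$, $\xi<\omega_1$, such that the closed sets
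$$F_\xi=\{t\in C:|t(\gamma_\xi)|\ge\delta\}$$
satisfy $\mu(F_\xi)\ge\delta$. Each point of $C$ lies in only countably many $F_\xi$.

Fix infinite sets $N_\xi\subseteq\mathbb N$, $\xi<\omega_1$, with pairwise finite intersections. Put $D_n=\{\xi:n\in N_\xi\}$. We may assume that every $D_n$ is uncountable. To arrange this, discard the countably many $N_\xi$ whose index lies in some countable $D_n$, discard the integers that are no longer used, and reindex.

**Step 2: the spaces.** Identify subsets of $\omega_1$ with points of $2^{\omega_1}$. For $t=(t_1,\dots,t_n)\in C^n$ define the countable set
$$S_n(t)=\{\xi\in D_n:t_r\in F_\xi\text{ for some }r\le n\}.$$
Put
$$\mathcal S_n=\{S:S\subseteq S_n(t)\text{ for some }t\in C^n\},\qquad \mathcal S_\infty=\{S\subseteq\omega_1:|S|\le1\}.$$
For each $\xi$, the set $\{t:\xi\in S_n(t)\}$ is closed. So $\{(t,S):S\subseteq S_n(t)\}$ is closed in $C^n\times2^{\omega_1}$, and its projection $\mathcal S_n$ is compact.

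In the compact space $(\mathbb N\cup\{\infty\})\times2^{\omega_1}$ define
$$H=\bigcup_{n\le\infty}\{n\}\times\mathcal S_n,\qquad x_n=(n,D_n),\qquad K=H\cup\{x_n:n\in\mathbb N\}.$$

Both $H$ and $K$ are closed. Indeed, their sections over finite $n$ are closed. Moreover, if $\xi\ne\eta$, then a point $(n,S)\in K$ with $\xi,\eta\in S$ must have $n$ in the finite set $N_\xi\cap N_\eta$. So no point $(\infty,S)$ with $|S|\ge2$ lies in the closure of $K$.

The space $H$ is Corson, since all members of every $\mathcal S_n$ are countable. As $D_n$ is uncountable, $x_n\notin H$, and $x_n$ is isolated in $K$.

**Step 3: $K$ is not Corson.** As $n\to\infty$ within $N_\xi$, we have $x_n\to(\infty,\{\xi\})$. So the separable space $\overline{\{x_n:n\in\mathbb N\}}$ contains the uncountable discrete subspace $\{(\infty,\{\xi\}):\xi<\omega_1\}$. Separable subspaces of $\Sigma$-products of real lines are second countable. Hence $K$ is not Corson.

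**Step 4: the isomorphism.** For $f\in C(K)$ put
$$\lambda_n(f)=\int_{C^n}f(n,S_n(t))\,d\mu^n(t).$$
Suppose first that $f(n,S)$ depends only on $n$ and $S\cap E$, for some finite $E\subseteq\omega_1$. Then the integrand is a measurable simple function. For $\xi\in D_n$, the probability that $\xi\notin S_n(t)$ is at most $(1-\delta)^n$. Consequently
$$|f(x_n)-\lambda_n(f)|\le2\|f\|\,|E|\,(1-\delta)^n.$$
Such functions are dense in $C(K)$ by the Stone–Weierstrass theorem. It follows that $\lambda_n(f)$ is well defined for every $f\in C(K)$, and that
$$|\lambda_n(f)|\le\|f|_H\|,\qquad f(x_n)-\lambda_n(f)\to0.$$

We can therefore define
$$J:C(K)\to C(H)\oplus_\infty c_0,\qquad Jf=\bigl(f|_H,\ (f(x_n)-\lambda_n(f))_n\bigr).$$
It satisfies $\frac12\|f\|\le\|Jf\|\le2\|f\|$. The functions vanishing on $H$ form $C_0(K\setminus H)=c_0$, and $J$ maps them onto $\{0\}\oplus c_0$. Together with Tietze's theorem, this shows that $J$ is onto.

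Finally, let $L$ be the disjoint union of $H$ and a convergent sequence with its limit. Then $L$ is Corson, and $C(L)$ is isomorphic to $C(H)\oplus c_0$, hence to $C(K)$. So 3 fails. ∎

## 7. A limit to further improvement

Density and character cannot be added to Corollary B, since they are not preserved even by scalar isomorphisms; see the introduction of [15]. Rondoš also asks there whether cardinality, weight or spread can be compared asymptotically along the Cantor–Bendixson derivatives. The following example shows that they cannot.

Take $\kappa\ge2^\omega$ with $\kappa^\omega>\kappa$, for instance $\kappa=\beth_\omega$, and let $D=\kappa^{<\omega}$. The branches of this tree form an almost disjoint family of size $\kappa^\omega$. Let $S$ be the one-point compactification of the associated Mrówka space. Its isolated points are the points of $D$, and $S^{(3)}=\emptyset$.

Let $K=(S\setminus D)\cup(D\times[0,1])$. Give it the topology generated by the open subsets of $D\times[0,1]$ and the preimages of open sets under the natural map $K\to S$. Then $K$ is compact, has no isolated points, and contains a discrete subspace of size $\kappa^\omega$. It retracts onto the copy $(S\setminus D)\cup(D\times\{0\})$ of $S$, so
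$$C(K)\cong C(S)\oplus C_0(D\times(0,1]).$$

Let $L$ be the disjoint union of $S$ and $\alpha(D\times(0,1])$. Then $C(L)\cong C(K)\oplus\mathbb R\cong C(K)$, because $K$ contains a nontrivial convergent sequence. For every ordinal $\beta\ge3$, the cardinality, weight and spread of $L^{(\beta)}$ equal $\kappa$, while those of $K^{(\beta)}=K$ exceed $\kappa$.
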